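\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Global boundedness of solutions to the Shigesada--Kawasaki--Teramoto system with arbitrarily many species in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study classical solutions of the $N$-species cross-diffusion system
\begin{align*}
\begin{cases}
\partial_t u_i=\Delta\Big(u_i\big(d_i+\sum_{j=1}^N a_{ij}u_j\big)\Big)+u_ig_i(u)
 &\mathrm{in}\ \Omega\times(0,\infty),\\[1mm]
\partial_\nu u_i=0 &\mathrm{on}\ \partial\Omega\times(0,\infty),\\[1mm]
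u(\cdot,0)=u_0 &\mathrm{in}\ \Omega,
\end{cases}
\end{align*}
in a smooth bounded domain $\Omega\subset\R^n$. Here $d_i>0$, $a_{ii}>0$, $a_{ij}\ge0$, and the kinetics are subcubic and control the total mass. We show that there is $\kappa>0$, depending only on $n$, with the following property. If the matrix $(a_{ij}/a_{jj})_{i\ne j}$ has spectral radius less than $\kappa$, then nonnegative classical solutions are global for data of any size, and they are uniformly bounded whenever their mass is. This solves the global existence problem for triangular systems with self-diffusion, for any number of species, any dimension and any strength of cross-diffusion. It also covers an open set of fully coupled systems, without detailed balance. The main tool is a scale-invariant H\"older estimate for the porous medium equation with an external pressure that may vary arbitrarily fast in time.\\ \\
{\bf Key words:} cross-diffusion; global existence; uniform boundedness; Liouville theorem\\
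{\bf AMS Classification:} 35B45, 35B53, 35K51, 35K65, 92D25.
\end{abstract}

\section{Introduction}
The subject of this paper is the population model
\begin{align}\label{SKT}
\begin{cases}
\partial_t u_i=\Delta P_i(u)+u_ig_i(u) &\mathrm{in}\ \Omega\times(0,\infty),\\[1mm]
\partial_\nu u_i=0 &\mathrm{on}\ \partial\Omega\times(0,\infty),\\[1mm]
u(\cdot,0)=u_0 &\mathrm{in}\ \Omega,
\end{cases}
\end{align}
where $i=1,\dots,N$ and
\[
P_i(u)=u_i\Big(d_i+\sum_{j=1}^N a_{ij}u_j\Big).
\]
The habitat $\Omega\subset\R^n$ ($n\ge1$) is a smooth bounded domain, $u_i$ is the density of the $i$-th species and $g_i$ is its growth rate. Individuals move at a rate which increases with the local densities. The numbers $a_{ii}$ and $a_{ij}$ ($i\neq j$) are the self-diffusion and cross-diffusion coefficients. Shigesada, Kawasaki and Teramoto \cite{SKT} proposed the model with $N=2$ and the Lotka--Volterra rates
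\begin{equation}\label{LV}
g_i(u)=\lambda_i-\sum_{j=1}^N\mu_{ij}u_j
\end{equation}
to explain the segregation of competing species.

Local classical solutions are provided by Amann's theory \cite{Am90,Am93}. Their continuation is difficult because the diffusion matrix $DP(u)$ is in general neither symmetric nor positive definite, and the ratio of its eigenvalues may be unbounded.

For two species the problem has a long history. Kim \cite{Kim} and Yagi \cite{Yagi} treated $n=1$ and $n=2$ under restrictions on the coefficients. In the triangular case, where one cross-diffusion coefficient vanishes, global existence was proved for $n=2$ by Lou, Ni and Wu \cite{LNW}. Hoang, Nguyen and Phan \cite{HNP} reached all dimensions in the presence of self-diffusion, and Bouton, Desvillettes and Dietert \cite{BDD} reached $n\le4$ without it. Very recently Bai, Guo and Zhou \cite{BGZ} obtained global bounded solutions of the full two-species competition system in every dimension. Their proof uses the geometry of the plane of the two densities.

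Much less is known for $N\ge3$. The closest results are the following.
\begin{itemize}
\item Global weak solutions exist under detailed balance or under a condition of weak cross-diffusion (Chen, Daus and J\"ungel \cite{CDJ}). For $n\le3$ and $g=0$, Chen, J\"ungel and Wang \cite{CJW} constructed weak solutions if there are $\xi_1,\dots,\xi_N>0$ with
\begin{equation}\label{CJWcond}
\sum_{j\ne i}\xi_ja_{ji}<8\,\xi_ia_{ii}\qquad(i=1,\dots,N).
\end{equation}
They remark that the $W^{1,q}$-estimates needed for classical solutions seem to be out of reach under general conditions.
\item On the torus and for $g=0$, small data lead to global bounded solutions (Desvillettes and Moussa \cite{DM}).
\item Le obtained global strong solutions for planar domains \cite{Le1}, for equal diffusion or reaction rates \cite{Le2}, and for a class of block triangular systems \cite{Le3}, under ellipticity, spectral gap or other structural conditions.
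\item For triangular systems without self-diffusion, Bertolino \cite{Ber} proved blowup criteria for any $N$ and deduced global existence for $N=2$, $n\le2$.
\end{itemize}
Note that even a triangular system cannot be solved one equation at a time, since each $g_i$ depends on all the species.

Our aim is to obtain global classical solutions for large data with both $N$ and $n$ arbitrary. We work under the following hypotheses.
\begin{description}
\item[(A1)] $d_i>0$, $a_{ii}>0$ and $a_{ij}\ge0$ for all $i,j$.
\item[(A2)] $g_i\in C^\infty(\R^N)$, and there are $\sigma\in[0,1)$ and $L,\pi_1,\dots,\pi_N>0$ such that for $u\in[0,\infty)^N$
\[
|\nabla g_i(u)|\le L(1+|u|)^\sigma,\qquad \sum_{i=1}^N\pi_iu_ig_i(u)\le L(1+|u|).
\]
\item[(A3)] $u_0\in (W^{1,q}(\Omega))^N$ for some $q>\max\{n,2\}$, and its components are nonnegative.
\end{description}
The strength of the coupling is measured by the spectral radius $\spr(\Gamma)$ of the matrix
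\[
\Gamma=(\gamma_{ij}),\qquad \gamma_{ii}=0,\qquad \gamma_{ij}=\frac{a_{ij}}{a_{jj}}\quad(i\ne j).
\]

\begin{theo}\label{theo:main}
There are $\alpha,\kappa\in(0,1)$, depending only on $n$, such that the following holds. Assume {\bf (A1)}--{\bf (A3)} and
\begin{equation}\label{cond}
\spr(\Gamma)<\kappa .
\end{equation}
Then the classical solution of \eqref{SKT} is global. If moreover $\|u(t)\|_{L^1(\Omega)}\le m$ for all $t\ge0$, then
\[
\sup_{t\ge0}\|u(t)\|_{L^\infty(\Omega)}<\infty
\qquad\mbox{and}\qquad
\sup_{t\ge\tau}\|u(t)\|_{C^\alpha(\Ob)}\le C
\]
for every $\tau>0$, where $C=C(m,\tau)$ depends on $u_0$ only through $m$.
\end{theo}

\begin{rema}
If $(a_{ij})$ is triangular, then $\spr(\Gamma)=0$ and \eqref{cond} holds with no restriction on the size of the coefficients. In general \eqref{cond} restricts only the feedback along cycles. For example, if $N=3$ and $a_{12}=a_{23}=a_{31}=0$, it reads $a_{13}a_{32}a_{21}<\kappa^3a_{11}a_{22}a_{33}$. It also holds for fully coupled systems with $\sum_{i\ne j}a_{ij}<\kappa a_{jj}$ for all $j$. The number $\kappa$ is independent of $N$, $\Omega$, $d_i$, $g$ and $u_0$, but our proof does not give its value.
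\end{rema}

\begin{rema}
The rates \eqref{LV} satisfy {\bf (A2)} if $\sum_{i,j}\pi_i\mu_{ij}u_iu_j\ge0$ on $[0,\infty)^N$. This includes competition systems and food chains. Suppose that this quadratic form is at least $c|u|^2$, as is the case if $\mu_{ij}\ge0$ and $\mu_{ii}>0$. Then the weighted mass $y=\sum_i\pi_i\io u_i$ satisfies $y'\le Cy-c'y^2$. Hence all solutions are bounded, and for $t\ge1$ the bound is independent of the initial data.
\end{rema}

Our H\"older estimate uses neither the regularity of $u_0$ nor a lower bound for the $d_i$. It therefore also applies to rough data and to degenerate systems.

\begin{theo}\label{theo:weak}
Assume {\bf (A1)}, {\bf (A2)} and \eqref{cond}, but allow $d_i\ge0$. For each nonnegative $u_0\in(L^2(\Omega))^N$ there is a nonnegative
\[
u\in\Big(L^3_{loc}(\Ob\times[0,\infty))\cap C^{\alpha,\frac\alpha2}_{loc}(\Ob\times(0,\infty))\Big)^N
\]
which satisfies
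\begin{equation}\label{weak}
\int_0^\infty\!\!\io\big(u_i\varphi_t+P_i(u)\Delta\varphi+u_ig_i(u)\varphi\big)\,dx\,dt+\io u_{0,i}\,\varphi(\cdot,0)\,dx=0
\end{equation}
for all $i$ and all $\varphi\in C_c^\infty(\Ob\times[0,\infty))$ with $\partial_\nu\varphi=0$. If all $d_i$ are positive, then $u$ is a classical solution for $t>0$.
\end{theo}

The proofs rest on a scalar equation. The function $v=a_{ii}u_i$ solves
\begin{equation}\label{scalar}
v_t=\Delta\big((v+p)v\big)+hv
\end{equation}
with $p=d_i+\sum_{j\ne i}a_{ij}u_j$ and $h=g_i(u)$. This is a porous medium equation with an external pressure $p$. We show that the spatial H\"older seminorm of $v$ is controlled \emph{linearly} by that of $p$, with a constant that depends only on $n$ (Lemma \ref{lemm:gain}). Condition \eqref{cond} then allows us to close the estimate for the system (Proposition \ref{prop:holder}).

The difficulty is that different species may evolve on very different time scales. On the time scale of $v$, the pressure $p$ has no modulus of continuity in time, and $h$ may be very large. We deal with $p$ by a Liouville theorem for equations whose coefficients are only measurable in time (Section \ref{sec:liouville}). We deal with $h$ by a bound for $\int|u(x,t)|^2dt$ which is uniform in $x$ (Section \ref{sec:prelim}). The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:discussion} comments on the hypotheses.

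Several known ideas enter the argument. Deriving Schauder estimates from a Liouville theorem by rescaling is the method of Simon \cite{Sim}. A two-parameter scaling was used for self-diffusion equations in \cite{HNP}, where it gives $W^{1,q}$-estimates. The alternative in Lemma \ref{lemm:alt} is an instance of DiBenedetto's intrinsic scaling \cite{DiB}.

\section{Preliminaries}\label{sec:prelim}
We write $[f]_\alpha=\sup_{x\ne x'}|f(x)-f(x')|/|x-x'|^\alpha$ for the H\"older seminorm in the space variable, and $Q_R=B_R\times(-R^2,0)$.

Put $A(u)=DP(u)$. If all $u_i$ are positive, conjugation by ${\rm diag}(u_i)$ turns $A(u)$ into the matrix with entries $\delta_{ij}(d_i+\sum_la_{il}u_l)+a_{ij}u_j$. By Gershgorin's theorem and continuity,
\begin{equation}\label{spec}
{\rm Re}\,\lambda\ge\min_id_i\quad\mbox{for all eigenvalues $\lambda$ of $A(u)$ and all }u\in[0,\infty)^N .
\end{equation}
In particular $\partial_\nu u=0$ is equivalent to $\partial_\nu P(u)=0$, and the system is normally parabolic near $[0,\infty)^N$. The next statement is therefore contained in \cite{Am90} and \cite[Sections 14 and 15]{Am93}.

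\begin{prop}\label{prop:local}
Assume {\bf (A1)}--{\bf (A3)}. Then \eqref{SKT} has a unique maximal solution
\[
u\in\big(C([0,T_{max});W^{1,q}(\Omega))\cap C^\infty(\Ob\times(0,T_{max}))\big)^N .
\]
It is nonnegative, and if $T_{max}<\infty$, then $\|u(t)\|_{W^{1,q}(\Omega)}$ is unbounded as $t\uparrow T_{max}$.
\end{prop}

We shall often pass from continuity in space to continuity in time by averaging. Fix a nonnegative $\phi\in C_c^\infty(B_1)$ with integral one, and let $C_\phi=\|\Delta\phi\|_{L^1}$. For a ball $B=B_\varrho(y_0)$ put
\[
\langle f\rangle_B=\varrho^{-n}\int_Bf(y)\,\phi\Big(\frac{y-y_0}{\varrho}\Big)\,dy .
\]
Since $\int\Delta\phi=0$, a distributional solution of $f_t=\Delta\Psi+F$ satisfies
\begin{equation}\label{average}
\Big|\frac{d}{dt}\langle f\rangle_B\Big|\le C_\phi\,\varrho^{-2}\osc_B\Psi+\langle|F|\rangle_B .
\end{equation}

For the solution of Proposition \ref{prop:local} we define
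\[
\rho=1+\sum_i\pi_iu_i,\qquad \Pi=1+\sum_i\pi_iP_i(u),\qquad w=(1-\Delta_\nu)^{-1}\rho,
\]
where $\Delta_\nu$ is the Neumann Laplacian. From $a_{ii}>0$ and {\bf (A2)} we get
\begin{equation}\label{rho}
c\rho^2\le\Pi\le C\rho^2,\qquad \rho_t-\Delta\Pi\le C\rho,\qquad \partial_\nu\Pi=0 .
\end{equation}
Integration over $\Omega$ gives
\begin{equation}\label{mass}
\|u(t)\|_{L^1(\Omega)}\le Ce^{Ct}\big(1+\|u_0\|_{L^1(\Omega)}\big).
\end{equation}
The a priori estimates below are derived for $T$ and $m$ such that
\begin{equation}\label{m}
0<T<T_{max},\qquad \|u(t)\|_{L^1(\Omega)}\le m\quad\mbox{for }t\in[0,T].
\end{equation}
The constants $c,C>0$ in these estimates may depend on $m$, $\Omega$, $(a_{ij})$, $g$ and an upper bound for the $d_i$. They do not otherwise depend on $T$ or $u_0$. Except in Lemma \ref{lemm:schauder} (ii), they do not depend on a lower bound for the $d_i$.

The first estimate is a form of the duality estimate of Pierre and Schmitt \cite{PS}; see also \cite{CJW}.

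\begin{lemm}\label{lemm:L3}
Assume {\bf (A1)}--{\bf (A3)} and \eqref{m}. Then
\[
\frac{d}{dt}\io\rho w\,dx+c\io\rho^3\,dx\le C\qquad\mbox{on }(0,T].
\]
\end{lemm}
\begin{proof}
The resolvent is symmetric, $w\ge0$ and $\rho\ge1$. So \eqref{rho} yields
\[
\frac12\frac{d}{dt}\io\rho w=\io w\rho_t\le\io\Pi\,(w-\rho)+C\io\rho w
\le-c\|\rho\|_{L^3}^3+C\|\rho\|_{L^3}^2\|w\|_{L^3}.
\]
We have $\|w\|_{W^{2,3}}\le C\|\rho\|_{L^3}$ and $\|w\|_{L^1}=\|\rho\|_{L^1}\le C$. Ehrling's lemma gives $\|w\|_{L^3}\le\varepsilon\|\rho\|_{L^3}+C_\varepsilon$ for every $\varepsilon>0$. The claim follows by Young's inequality.
\end{proof}

Next we improve this to a pointwise bound. We integrate the pressure in time, as in \cite{FMT,BDD}, and use the positivity of the resolvent, as in the comparison method for chemotaxis with local sensing \cite{FJ,FS}.

\begin{lemm}\label{lemm:pointwise}
Assume {\bf (A1)}--{\bf (A3)} and \eqref{m}. If $0<t_0<t_1\le\min\{T,t_0+1\}$, then
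\[
\int_{t_0}^{t_1}(t-t_0)^2\rho(x,t)^2\,dt\le C\qquad\mbox{for all }x\in\Ob .
\]
\end{lemm}
\begin{proof}
Let $\zeta=t-t_0\in[0,1]$. Since $\io\rho w\le C\|\rho\|_{L^3}^2$, Lemma \ref{lemm:L3} gives
\[
\frac{d}{dt}\Big(\zeta^3\io\rho w\Big)+c\big(\zeta\|\rho\|_{L^3}\big)^3\le C+C\big(\zeta\|\rho\|_{L^3}\big)^2 .
\]
Hence $\int_{t_0}^{t_1}(\zeta\|\rho\|_{L^3})^3dt\le C$, and the function
\[
Z(x)=1+\int_{t_0}^{t_1}\zeta^2\,\Pi(x,t)\,dt
\]
satisfies $\|Z\|_{L^1}\le C$ and $\partial_\nu Z=0$. We use \eqref{rho}, integrate by parts in time and drop the nonpositive term at $t_1$:
\[
-\Delta Z\le\int_{t_0}^{t_1}\zeta^2(C\rho-\rho_t)\,dt
\le C\int_{t_0}^{t_1}\zeta\rho\,dt
\le C\int_{t_0}^{t_1}(1+\zeta^2\rho^2)\,dt\le CZ .
\]
By the comparison principle $Z\le C(1-\Delta_\nu)^{-1}Z$, and by iteration $Z\le C^l(1-\Delta_\nu)^{-l}Z$ for every $l\in\mathbf{N}$. For $l>n/2$ the operator $(1-\Delta_\nu)^{-l}$ is bounded from $L^1(\Omega)$ to $L^\infty(\Omega)$. Thus $Z\le C$, and the lemma follows from $\Pi\ge c\rho^2$.
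\end{proof}

\section{A Liouville theorem}\label{sec:liouville}
Rescalings of \eqref{scalar} lead to the equation
\begin{equation}\label{limit}
V_s=\Delta\Phi(V,s),\qquad \Phi(V,s)=b(s)V^2+\beta(s)V,
\end{equation}
where $b,\beta\ge0$ are bounded and measurable and $\inf(b+\beta)>0$. By a \emph{solution} of \eqref{limit} we mean a nonnegative distributional solution which is continuous on the closure of its domain. In this section constants depend only on $n$, except in the proof of Lemma \ref{lemm:chain}.

\begin{prop}\label{prop:liouville}
There is $\alpha=\alpha(n)\in(0,1)$ with the following property. If $V$ is a solution of \eqref{limit} in $\R^n\times(-\infty,0)$ and $[V(s)]_\alpha\le1$ for all $s\le0$, then $V(\cdot,0)$ is constant.
\end{prop}

The class of equations \eqref{limit} is invariant under a two-parameter scaling. For $M,R>0$ let
\begin{equation}\label{scaling}
\tilde V(y,\tilde s)=\frac{V(Ry,s)}{M},\qquad \tilde s=-\frac1{R^2}\int_s^0(Mb+\beta)\,ds' .
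\end{equation}
The change of time is bi-Lipschitz, and $\tilde V$ solves \eqref{limit} with the coefficients $Mb/(Mb+\beta)$ and $\beta/(Mb+\beta)$. Their sum is one. The next three lemmas give a H\"older estimate for equations normalized in this way. The first of them justifies energy estimates.

\begin{lemm}\label{lemm:chain}
Let $V$ be a solution of \eqref{limit} in an open cylinder. Then $\nabla V\in L^2_{loc}(\{V>0\})$. Suppose that $\eta\in C^1([0,\infty))$ is piecewise $C^2$ and affine near $0$, and let $\psi(V,s)=\int_1^V\eta'(\xi)\Phi_V(\xi,s)\,d\xi$. Then
\begin{equation}\label{chain}
\partial_s\eta(V)+\eta''(V)\Phi_V(V,s)|\nabla V|^2=\Delta\psi(V,s)
\end{equation}
in the sense of distributions in the whole cylinder.
\end{lemm}
\begin{proof}
Let $\chi\in C_c^\infty(\{V>0\})$, $X=\chi V$ and $Y=\chi\Phi$. Then
\[
X_s+(1-\Delta)Y=H:=V\chi_s+\Phi\,(\chi+\Delta\chi)-2\nabla\cdot(\Phi\nabla\chi),
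\]
and $H\in L^2(\R;H^{-1}(\R^n))$. Hence
\[
(1-\Delta)^{-1}X_s+Y=(1-\Delta)^{-1}H\in L^2(\R;H^1(\R^n)).
\]
For small $e\in\R^n$ write $\delta f=f(\cdot+e,s)-f$. We apply $\delta$ to this identity, multiply by $\delta X$ and integrate over $\R^{n+1}$. The term with the time derivative vanishes by Plancherel's theorem, so that
\[
\iint\delta Y\,\delta X\le C|e|\,\|\delta X\|_{L^2}.
\]
On the other hand, $\delta Y=\big(b\,(V+V(\cdot+e,s))+\beta\big)\delta X+O(|e|)$, and the factor in front of $\delta X$ has a positive lower bound near the support of $\chi$. It follows that $\|\delta X\|_{L^2}\le C|e|$, which proves the first claim.

In the open set $\{V>0\}$ we now have $V_s=\nabla\cdot(\Phi_V\nabla V)$ in the usual weak sense, and \eqref{chain} is the standard chain rule. In the open set $\{V<\varepsilon\}$, with $\varepsilon$ so small that $\eta$ is affine on $[0,\varepsilon]$, \eqref{chain} is a constant multiple of \eqref{limit}. These two sets cover the cylinder.
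\end{proof}

\begin{lemm}\label{lemm:alt}
There are $\theta,\varrho_0\in(0,\frac12]$ such that every solution of \eqref{limit} in $Q_1$ with $b+\beta=1$ and $V\le1$ satisfies
\[
\mbox{{\bf (i)}}\ \ V\ge\tfrac14\ \mbox{ in }Q_{1/2}\qquad\mbox{or}\qquad
\mbox{{\bf (ii)}}\ \ V\le1-\theta\ \mbox{ in }Q_{\varrho_0}.
\]
\end{lemm}
\begin{proof}
We have $\Phi_V\le2$ for $V\le1$, and $\Phi_V\ge\frac12$ for $V\ge\frac14$. For $j\ge0$ put
\[
\ell_j=\tfrac14+2^{-j-2},\qquad R_j=\tfrac12+2^{-j-1},\qquad Y_j=|\{V<\ell_j\}\cap Q_{R_j}| .
\]
Let $f_j=(\ell_j-\max\{V,\frac14\})_+$. We apply Lemma \ref{lemm:chain} with
\[
\eta(V)=\int_V^\infty\big(\ell_j-\max\{\xi,\tfrac14\}\big)_+\,d\xi .
\]
Here $\eta''$ is the indicator function of $(\frac14,\ell_j)$, and $\eta(V)\ge\frac12f_j^2$. Both $\eta$ and $\psi$ are bounded and vanish for $V\ge\ell_j$. Let $\zeta_j$ be a standard cutoff function which equals one on $Q_{R_{j+1}}$ and vanishes near the parabolic boundary of $Q_{R_j}$. Testing \eqref{chain} with $\zeta_j^2$, we obtain
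\[
\sup_s\int(\zeta_jf_j)^2\,dy+\iint|\nabla(\zeta_jf_j)|^2\,dy\,ds\le C4^jY_j .
\]
The left-hand side controls the square of the norm of $\zeta_jf_j$ in $L^{2+4/n}(Q_1)$, and $f_j\ge2^{-j-3}$ where $V<\ell_{j+1}$. Therefore
\[
Y_{j+1}\le C^{j+1}Y_j^{1+2/n}.
\]
Consequently there is $\delta_0\in(0,1)$ such that $Y_0\le\delta_0|Q_1|$ implies $Y_j\to0$, which is {\bf (i)}.

Suppose now that $Y_0>\delta_0|Q_1|$. By \eqref{chain} with convex approximations of $\max\{V,\frac12\}$, the function $f=1-\max\{V,\frac12\}$ is a nonnegative weak supersolution of
\[
f_s=\nabla\cdot(a\nabla f),\qquad a=2b\max\{V,\tfrac12\}+\beta\in[1,2].
\]
Fix a compact set $K\subset B_1\times(-1,-\delta_0/2]$ with $|Q_1\setminus K|\le\frac34\delta_0|Q_1|$, and let $\varrho_0=\sqrt{\delta_0}/2$. Since $f=\frac12$ on $\{V<\frac12\}$, the weak Harnack inequality (see \cite[Chapter VI]{Lie}) gives
\[
\tfrac18\delta_0|Q_1|\le\iint_Kf\le C\inf_{Q_{\varrho_0}}f .
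\]
This is {\bf (ii)}.
\end{proof}

\begin{lemm}\label{lemm:holderV}
There are $\alpha_0\in(0,1)$ and $C>0$ such that, under the assumptions of Lemma \ref{lemm:alt},
\[
|V(y,0)-V(0,0)|\le C|y|^{\alpha_0}\qquad\mbox{for }|y|\le1 .
\]
\end{lemm}
\begin{proof}
In case {\bf (i)} the equation is uniformly parabolic in $Q_{1/2}$. The De Giorgi--Nash theorem then gives the estimate for $|y|\le\frac14$ with some exponent $\alpha_1=\alpha_1(n)$.

Put $M=1-\theta$ and $R=\varrho_0/2$, and choose $\alpha_0\in(0,\alpha_1]$ with $M\le R^{\alpha_0}$. Let $V_0=V$. As long as $V_j$ satisfies {\bf (ii)}, define $V_{j+1}$ from $V_j$ by \eqref{scaling}. Since $Mb+\beta\ge\frac12$ and $2R^2\le\varrho_0^2$, the function $V_{j+1}$ again satisfies the assumptions of Lemma \ref{lemm:alt}. Moreover $V_j(y,0)=M^{-j}V(R^jy,0)$.

Let $R^{l+1}<|y|\le R^l$. If $V_l$ is defined, then
\[
|V(y,0)-V(0,0)|\le M^l\le C|y|^{\alpha_0}.
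\]
Otherwise some $V_j$ with $j<l$ satisfies {\bf (i)}. Then $|y|/R^j\le\frac14$, and
\[
|V(y,0)-V(0,0)|\le CM^j\big(|y|/R^j\big)^{\alpha_1}\le C|y|^{\alpha_0}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liouville}]
Let $\alpha=\alpha_0/2$. For $R\ge1$ define $M$ and $s_R<0$ by
\[
M=V(0,0)+(4C_\phi+4)R^\alpha,\qquad \int_{s_R}^0(Mb+\beta)\,ds=R^2 .
\]
Clearly $V(\cdot,0)<M$ on $\overline{B_R}$. Suppose that $V\le M$ on $B_R\times[s,0]$ for some $s\in[s_R,0]$. During this time interval $\osc_{B_R}V\le2R^\alpha$ and $\osc_{B_R}\Phi\le4R^\alpha(Mb+\beta)$. By \eqref{average}, the average $\langle V\rangle_{B_R}$ changes by at most $4C_\phi R^\alpha$. Hence
\[
V\le V(0,0)+(4C_\phi+3)R^\alpha<M\qquad\mbox{on }\overline{B_R}\times[s,0].
\]
By continuity, $V\le M$ on $B_R\times[s_R,0]$. We may thus apply Lemma \ref{lemm:holderV} to the function \eqref{scaling} and obtain
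\[
|V(y,0)-V(0,0)|\le C\big(V(0,0)+R^\alpha\big)\Big(\frac{|y|}{R}\Big)^{2\alpha}\qquad\mbox{for }|y|\le R .
\]
The right-hand side tends to zero as $R\to\infty$.
\end{proof}

\section{H\"older bound for $u$}\label{sec:holder}
From now on $\alpha$ is the exponent of Proposition \ref{prop:liouville}. The purpose of this section is the following a priori estimate.

\begin{prop}\label{prop:holder}
There is $\kappa=\kappa(n)\in(0,1)$ with the following property. Assume {\bf (A1)}--{\bf (A3)}, \eqref{cond} and \eqref{m}. Then for every $\tau\in(0,1]$,
\[
\|u(t)\|_{C^\alpha(\Ob)}\le C(\tau)\qquad\mbox{for }t\in[\tau,T].
\]
\end{prop}

The number $\kappa$ is determined by a lemma on the scalar equation \eqref{scalar}. The lemma assumes no bound on the size of $p$ or on its variation in time.

\begin{lemm}\label{lemm:gain}
There is $\kappa=\kappa(n)\in(0,1)$, and for each smooth bounded domain $\Omega\subset\R^n$ there is $\varepsilon=\varepsilon(\Omega)>0$, such that the following holds. Let $v,p\in C^{2,1}(\Ob\times[-1,0])$ be nonnegative and let $h\in C(\Ob\times[-1,0])$. Suppose that \eqref{scalar} holds with $\partial_\nu((v+p)v)=0$, and that for all $t\in[-1,0]$ and $x,x'\in\Ob$
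\begin{gather}
[v(t)]_\alpha\le1,\qquad [p(t)]_\alpha\le\kappa,\qquad \|v(0)\|_{L^1(\Omega)}\le\varepsilon,\label{H1}\\
\int_{-1}^0|h(x,t)|\,dt\le\varepsilon,\qquad
\int_{-1}^0|h(x,t)-h(x',t)|\,v(x,t)\,dt\le\varepsilon|x-x'|^\alpha .\label{H2}
\end{gather}
Then $[v(0)]_\alpha\le\frac14$.
\end{lemm}
\begin{proof}
Suppose that the lemma is false. Then for each $k\ge2$ there is a domain $\Omega_k$ which carries counterexamples with $\kappa=1/k$ and arbitrarily small $\varepsilon$. We derive a contradiction in five steps.

\medskip
{\bf Step 1: choice of the scale.}
For such a counterexample there are $x_k,x_k'\in\overline{\Omega_k}$ with
\begin{equation}\label{pair}
v(x_k,0)-v(x_k',0)>\tfrac14r_k^\alpha,\qquad r_k=|x_k-x_k'|>0 .
\end{equation}
By \eqref{H1}, $v(\cdot,0)\ge r_k^\alpha/8$ at all points of $\Omega_k$ within distance $8^{-1/\alpha}r_k$ of $x_k$. So $r_k^{n+\alpha}\le C(\Omega_k)\varepsilon$. We choose $\varepsilon\le1/k$ so small that $r_k\le1/k$ and that the domain
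\[
G_k=(\Omega_k-x_k)/r_k
\]
has the following property. Within distance $k$ of any boundary point, and after a rotation, $G_k$ is the region above a graph whose derivatives of orders one to four are bounded by $1/k$.

After passing to a subsequence, ${\rm dist}(0,\partial G_k)\to\ell\in[0,\infty]$. If $\ell=\infty$, put $G=\R^n$ and let $\Theta_k$ be the identity. If $\ell<\infty$, we may assume after rotations that $G_k$ converges to $G=\{y_n>-\ell\}$. In this case let $\Theta_k$ be the normal coordinates at $\partial G_k$. That is, the first $n-1$ components of $\Theta_k(y)$ are those of the boundary point nearest to $y$, and the last one is ${\rm dist}(y,\partial G_k)-\ell$. On bounded sets, $\Theta_k$ identifies $\overline{G_k}$ with $\overline G$, maps normal lines to normal lines, and tends to the identity in $C^2$.

\medskip
{\bf Step 2: rescaling.}
We omit the index $k$ on $v,p,h$ and $r$. Put
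\[
E(t)=\exp\int_t^0h(x_k,t')\,dt',\qquad c_k=\frac{v(x_k,0)}{r^\alpha},\qquad
D(t)=\frac{(1+c_k)r^\alpha}{E(t)}+p(x_k,t).
\]
By \eqref{H2}, $|\log E|\le1/k$, and in particular $E\le3$. Define
\[
V_k(y,s)=\frac{E(t)\,v(x_k+ry,t)}{r^\alpha},\qquad s=-\frac1{r^2}\int_t^0D(t')\,dt' .
\]
The new time ranges over $[-S_k,0]$, where $S_k\ge r^{\alpha-2}/3\to\infty$. Equation \eqref{scalar} becomes
\[
\partial_sV_k=\Delta\big(b_kV_k^2+\beta_kV_k+e_kV_k\big)+F_k\qquad\mbox{in }G_k,
\]
where
\[
b_k=\frac{r^\alpha}{ED},\quad \beta_k=\frac{p(x_k,t)}{D},\quad
e_k=\frac{p-p(x_k,t)}{D},\quad F_k=\frac{r^2}{D}\big(h-h(x_k,t)\big)V_k .
\]
The coefficients $b_k,\beta_k\ge0$ depend only on $s$. By the choice of $D$ and by \eqref{H1} and \eqref{H2},
\begin{equation}\label{coef}
(1+c_k)b_k+\beta_k=1,\qquad |e_k|\le\frac3k\,b_k|y|^\alpha,\qquad
\int_{-S_k}^0|F_k(y,s)|\,ds\le\frac3k|y|^\alpha .
\end{equation}
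Since $c_k$ need not be bounded, we consider $z_k=V_k-c_k$. With $a_k=2c_kb_k+\beta_k$ we have
\begin{equation}\label{z}
\partial_sz_k=\Delta\Psi_k+F_k,\qquad \Psi_k=a_kz_k+b_kz_k^2+e_kV_k,\qquad \partial_\nu\Psi_k=0 .
\end{equation}
Furthermore $z_k(0,0)=0$ and $[z_k(s)]_\alpha\le\exp(1/k)$, and \eqref{coef} implies
\begin{equation}\label{coef2}
b_k\le\frac1{1+c_k},\qquad 1-b_k\le a_k\le2,\qquad |e_kV_k|\le\frac3k|y|^\alpha(1+|z_k|).
\end{equation}

\medskip
{\bf Step 3: compactness.}
Fix $R\ge1$ and let $k$ be large. For $\varrho\in(0,1]$, each $y\in\overline{G_k}\cap B_R$ lies in the closure of a ball $B\subset G_k$ of radius $\varrho$. On this ball $|z_k-\langle z_k\rangle_B|\le6\varrho^\alpha$. Hence \eqref{coef2} gives $\osc_B\Psi_k\le C_R(1+|\langle z_k\rangle_B|)$, and by \eqref{average}
\[
\Big|\frac{d}{ds}\langle z_k\rangle_B\Big|\le C_R\,\varrho^{-2}\big(1+|\langle z_k\rangle_B|\big)+\langle|F_k|\rangle_B .
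\]
The time integral of the last term is at most $C_R/k$, and $|\langle z_k(0)\rangle_B|\le C_R$. Gronwall's lemma with $\varrho=1$ shows that $|z_k|\le C_R$ for $|y|<R$ and $s\in[-R,0]$. Using the same inequality with general $\varrho$, we then find
\[
|z_k(y,s)-z_k(y,s')|\le C_R\Big(\varrho^\alpha+\varrho^{-2}|s-s'|+\frac1k\Big)\qquad\mbox{for }s,s'\in[-R,0].
\]
Thus the continuous functions $z_k$ are equicontinuous on bounded sets. Along a subsequence, and with the identification by $\Theta_k$, they converge locally uniformly to some $z\in C(\overline G\times(-\infty,0])$. In view of \eqref{pair},
\begin{equation}\label{nontrivial}
[z(s)]_\alpha\le1,\qquad z(0,0)=0,\qquad z(y',0)\le-\tfrac14\quad\mbox{for some $y'$ with }|y'|=1 .
\end{equation}
We may also assume that $c_k\to c_\infty\in[0,\infty]$, and that $a_k,b_k,\beta_k$ converge weakly-$*$ in $L^\infty$ on bounded intervals to $a,b,\beta$.

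\medskip
{\bf Step 4: the limit equation.}
Let $\varphi\in C_c^\infty(\R^n\times(-\infty,0))$. If $G$ is a half-space, assume that $\varphi$ is even with respect to $\partial G$. Then $\varphi_k(y,s)=\varphi(\Theta_k(y),s)$ has zero normal derivative on $\partial G_k$, and \eqref{z} gives
\[
\int_{-S_k}^0\int_{G_k}\big(z_k\partial_s\varphi_k+\Psi_k\Delta\varphi_k+F_k\varphi_k\big)\,dy\,ds=0 .
\]
By \eqref{coef} and \eqref{coef2}, the terms with $e_k$ and $F_k$ tend to zero. In the limit,
\[
\int_{-\infty}^0\int_G\big(z\varphi_s+(az+bz^2)\Delta\varphi\big)\,dy\,ds=0 .
\]
If $G$ is a half-space, we extend $z$ by even reflection, which preserves \eqref{nontrivial}. In either case
\begin{equation}\label{zlimit}
z_s=\Delta\big(a(s)z+b(s)z^2\big)\qquad\mbox{in }\R^n\times(-\infty,0).
\end{equation}

\medskip
{\bf Step 5: contradiction.}
Suppose that $c_\infty<\infty$. Then $a=2c_\infty b+\beta$ and $(1+c_\infty)b+\beta=1$. So $V=c_\infty+z\ge0$ is a solution of \eqref{limit}. By Proposition \ref{prop:liouville}, $z(\cdot,0)$ is constant, contrary to \eqref{nontrivial}.

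Suppose that $c_\infty=\infty$. Then $b=0$ and $1\le a\le2$ by \eqref{coef2}. After a change of time, \eqref{zlimit} is the heat equation. The difference $z(y+y',s)-z(y,s)$ is a bounded ancient solution of it, and is therefore constant. This gives $z(jy',0)\le-j/4$ for all $j\in\mathbf{N}$, which contradicts $|z(jy',0)|\le j^\alpha$.
\end{proof}

We return to the system.

\begin{proof}[Proof of Proposition \ref{prop:holder}]
Take $\kappa$ from Lemma \ref{lemm:gain}. Because of \eqref{cond}, the series $\omega=\sum_{l\ge0}(\Gamma/\kappa)^l(1,\dots,1)^{T}$ converges, and
\begin{equation}\label{omega}
\omega_i\ge1,\qquad \sum_j\gamma_{ij}\omega_j\le\kappa\,\omega_i\qquad(i=1,\dots,N).
\end{equation}
Consider the weighted seminorm
\[
K(t)=\max_{1\le i\le N}\frac{a_{ii}[u_i(t)]_\alpha}{\omega_i},
\]
which is continuous on $(0,T]$. In the rest of the proof constants may depend on $\tau$.

Fix $t_1\in[\tau,T]$ and put $t'=t_1-\tau/2$. Lemma \ref{lemm:pointwise} with $t_0=t_1-3\tau/4$ and H\"older's inequality show that, for every interval $I\subset[t',t_1]$,
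\begin{equation}\label{short}
\int_I(1+|u(x,t)|)^{1+\sigma}\,dt\le C|I|^{\frac{1-\sigma}2}\qquad\mbox{for all }x\in\Ob .
\end{equation}
Let $t_*$ be a maximum point of $(t-t')K(t)$ on $[t',t_1]$, and write $K_*=K(t_*)$. We claim that
\begin{equation}\label{claim}
(t_*-t')K_*\le C .
\end{equation}
We may assume that $(t_*-t')K_*\ge1$. Choose an index $i$ which attains the maximum in $K(t_*)$, and put
\[
\Lambda=2\omega_iK_*,\qquad I=[t_*-1/\Lambda,\,t_*].
\]
Since $1/\Lambda\le(t_*-t')/2$, we have $I\subset[t',t_1]$ and $K\le2K_*$ on $I$. For $t\in[-1,0]$ define
\[
v=\frac{a_{ii}u_i}{\Lambda},\qquad p=\frac1\Lambda\Big(d_i+\sum_{j\ne i}a_{ij}u_j\Big),\qquad h=\frac{g_i(u)}{\Lambda},
\]
where $u$ is evaluated at $(x,t_*+t/\Lambda)$. These functions satisfy \eqref{scalar} and the boundary condition of Lemma \ref{lemm:gain}. By the definition of $\Lambda$ and \eqref{omega},
\[
[v(0)]_\alpha=\frac12,\qquad [v(t)]_\alpha\le1,\qquad
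[p(t)]_\alpha\le\frac{2K_*}{\Lambda}\sum_j\gamma_{ij}\omega_j\le\kappa .
\]
Also $\|v(0)\|_{L^1}\le C/\Lambda$.

It remains to examine \eqref{H2}. By {\bf (A2)} we have $|g_i(u)|\le C(1+|u|)^{1+\sigma}$. So \eqref{short} gives
\[
\int_{-1}^0|h(x,t)|\,dt=\int_I|g_i(u(x,t))|\,dt\le C\Lambda^{-\frac{1-\sigma}2}.
\]
On $I$ we have $[u(t)]_\alpha\le C\Lambda$. Hence, again by {\bf (A2)} and \eqref{short},
\begin{align*}
\int_{-1}^0|h(x,t)-h(x',t)|\,v(x,t)\,dt
&=\frac{a_{ii}}{\Lambda}\int_I|g_i(u(x,t))-g_i(u(x',t))|\,u_i(x,t)\,dt\\
&\le C|x-x'|^\alpha\int_I\big(1+|u(x,t)|+|u(x',t)|\big)^{1+\sigma}dt\\
&\le C\Lambda^{-\frac{1-\sigma}2}|x-x'|^\alpha .
\end{align*}
If $\Lambda$ exceeded a suitable constant, all the hypotheses of Lemma \ref{lemm:gain} would hold, and we would obtain $[v(0)]_\alpha\le\frac14$. This is false, so $\Lambda\le C$ and \eqref{claim} follows.

By the choice of $t_*$, \eqref{claim} implies $K(t_1)\le2C/\tau$. Finally $\|u(t_1)\|_{L^\infty}\le C(\|u(t_1)\|_{L^1}+[u(t_1)]_\alpha)$, which gives the assertion.
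\end{proof}

\section{Proofs of Theorems \ref{theo:main} and \ref{theo:weak}}\label{sec:proof}
Higher regularity follows from Proposition \ref{prop:holder} by linear theory. As in \cite[Lemma 2.1]{BGZ}, it is convenient to work with the equation for $P(u)$.

\begin{lemm}\label{lemm:schauder}
Under the assumptions of Proposition \ref{prop:holder}:
\begin{enumerate}
\item[{\bf (i)}] $\|u\|_{C^{\alpha,\frac\alpha2}(\Ob\times[\tau,T])}\le C(\tau)$.
\item[{\bf (ii)}] $\|u\|_{C^{2+\alpha,1+\frac\alpha2}(\Ob\times[2\tau,T])}\le C(\tau,\min_id_i)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Write $f_i(u)=u_ig_i(u)$. By Proposition \ref{prop:holder}, $P(u(t))$ and $f(u(t))$ are bounded in $C^\alpha(\Ob)$ for $t\in[\tau,T]$. For small $\varrho$, each $x\in\Ob$ lies in the closure of a ball of radius $\varrho$ contained in $\Omega$. So \eqref{average} yields
\[
|u(x,t)-u(x,t')|\le C\big(\varrho^\alpha+\varrho^{\alpha-2}|t-t'|\big).
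\]
For small $|t-t'|$ we take $\varrho=|t-t'|^{1/2}$. Since $u$ is bounded, this proves {\bf (i)}.

The vector $Y=P(u)$ solves the linear system
\[
Y_t=A(u)\Delta Y+A(u)f(u),\qquad \partial_\nu Y=0 .
\]
By {\bf (i)}, $Y$, $A(u)$ and $f(u)$ are bounded in $C^{\alpha,\frac\alpha2}$. By \eqref{spec} the system is uniformly parabolic in the sense of Petrovskii.

The complementing condition also holds. Indeed, freeze $A$, and let ${\rm Re}\,\lambda\ge0$ and $\xi\in\R^{n-1}$ with $(\lambda,\xi)\ne0$. A decaying solution of $\lambda X=A(X''-|\xi|^2X)$ on the half-line with $X'(0)=0$ extends evenly to $\R$. Its Fourier transform vanishes, because $\lambda+(|\xi|^2+\xi_n^2)A$ is invertible for all real $\xi_n$.

We may therefore apply the Schauder estimate for parabolic systems \cite[Chapter VII, Theorem 10.1]{LSU}. It bounds the $C^{2+\alpha,1+\frac\alpha2}$-norm of a solution that vanishes near the initial time by the $C^{\alpha,\frac\alpha2}$-norm of the source. Applied to $Y$ times a cutoff function in time, on intervals of length at most $2$, it bounds $Y$ in $C^{2+\alpha,1+\frac\alpha2}(\Ob\times[2\tau,T])$. Now {\bf (ii)} follows from the identities
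\[
A(u)\partial_lu=\partial_lY,\qquad A(u)u_t=Y_t,\qquad
A(u)\partial_{jl}u=\partial_{jl}Y-D^2P[\partial_ju,\partial_lu]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Suppose that $T_{max}<\infty$. By \eqref{mass}, condition \eqref{m} holds for all $T<T_{max}$ with one and the same $m$. Lemma \ref{lemm:schauder} then shows that $u(t)$ stays bounded in $C^2(\Ob)$ as $t\uparrow T_{max}$. This contradicts Proposition \ref{prop:local}, so the solution is global.

If the mass is bounded by $m$ for all times, Proposition \ref{prop:holder} applies for every $T$ with the same constant and gives the bound in $C^\alpha(\Ob)$. Near $t=0$ the solution is bounded because it is continuous with values in $W^{1,q}(\Omega)\subset L^\infty(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:weak}]
Choose smooth nonnegative $u_0^k$ with $u_0^k\to u_0$ in $L^2(\Omega)$, and replace each vanishing $d_i$ by $1/k$. Let $u^k$ be the global solutions given by Theorem \ref{theo:main}. For each $T>0$ they satisfy \eqref{m} with a common $m$, by \eqref{mass}.

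Since $\io\rho w\le\|\rho\|_{L^2}^2$, integrating the inequality of Lemma \ref{lemm:L3} shows that $u^k$ is bounded in $L^3(\Omega\times(0,T))$. By Lemma \ref{lemm:schauder} {\bf (i)}, a subsequence converges locally uniformly in $\Ob\times(0,\infty)$ to a function $u$ with the stated regularity. We have
\[
|P_i(u^k)|+|u_i^kg_i(u^k)|\le C(1+|u^k|)^{2+\sigma}\qquad\mbox{with }2+\sigma<3 .
\]
So Vitali's theorem allows us to pass to the limit in \eqref{weak}. If all $d_i$ are positive, the bound of Lemma \ref{lemm:schauder} {\bf (ii)} is uniform in $k$, and $u$ is classical for $t>0$.
\end{proof}

\section{Discussion}\label{sec:discussion}
We close with some comments on the hypotheses.

Condition \eqref{cond} cannot be exchanged for smallness of the data by scaling. If $u_j$ is replaced by $c_ju_j$ with $c_j>0$, the $j$-th column of $(a_{ij})$ is divided by $c_j$, and $\Gamma$ does not change. If $g=0$ and $u$ is replaced by $c\,u(x,ct)$, then $(a_{ij})$ does not change, while $d_i$ becomes $c\,d_i$. Large data are thus equivalent to small linear diffusion. This explains why the degenerate equation \eqref{limit} appears in a result for data of any size.

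By the Perron--Frobenius theorem, \eqref{CJWcond} is equivalent to $\spr(\Gamma)<8$. For positive self-diffusion, Theorem \ref{theo:main} and the results of \cite{CJW,BGZ} therefore give the following picture.
\begin{itemize}
\item If $N=2$, classical solutions of the competition system are global and bounded for all $\Gamma$ and $n$.
\item If $\spr(\Gamma)<8$, $n\le3$ and $g=0$, global weak solutions exist for all $N$.
\item If $\spr(\Gamma)<\kappa(n)$, classical solutions are global for all $N$ and $n$, and they are bounded whenever their mass is.
\end{itemize}
Our $\kappa(n)$ comes from a compactness argument. We have not determined its best value, and we make no claim about strongly coupled systems with $N\ge3$.

Self-diffusion is used in two places. It makes the factor $v/(v+p)$ bounded, which is why the constant in Lemma \ref{lemm:gain} does not depend on the size of the solution. It also gives the bound of $u(x,\cdot)$ in $L^2$ in Lemma \ref{lemm:pointwise}, and hence the smallness in \eqref{short}. If $a_{ii}=0$, a bound for the time integral of $P_i(u)$ controls $u_i(x,\cdot)$ only in $L^1$, which is critical for the scaling. For two species the conclusion remains true in that case \cite{BGZ}. We expect the same for triangular systems with more species, but we have not proved it.

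\begin{conj}
Let $N\ge3$ and $d_i>0$, and let $(a_{ij})$ be a nonnegative triangular matrix whose diagonal entries may vanish. Let $g$ be given by \eqref{LV} with $\mu_{ij}\ge0$ and $\mu_{ii}>0$. Then, in any dimension, every nonnegative classical solution of \eqref{SKT} is global and uniformly bounded.
\end{conj}

\end{document}
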